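\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{assp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathscr N}
\newcommand{\ii}{\mathbf i}
\newcommand{\ft}{\mathfrak t}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\dd}{\mathrm d}

\begin{document}
\title[Berry--Esseen bounds of numerical discretizations]{Sharp Berry--Esseen bounds of numerical discretizations for time-homogeneous Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We quantify the Gaussian approximation of time-averaging estimators for numerical discretizations of time-homogeneous Markov processes. The scheme is assumed to have $q$ bounded moments and to satisfy a weighted contraction condition, under which the initial datum $y$ is forgotten on the time scale $\|y\|^a$. For H\"older test functionals of growth $\|y\|^{p/2}$ and $q>p+a$, we prove a Berry--Esseen bound of order $T^{-\delta/2}$, where $\delta=1\wedge\frac{2(q-p-a)}{p+2a}$, uniformly in the step-size and for every time horizon $T$. For convergent schemes, it follows that the central limit theorem around the exact ergodic limit holds if and only if the bias is $o(T^{-1/2})$. Examples show that the moment threshold, the exponent $\delta$ and the resulting range of horizons are optimal. This strengthens the central limit theorem of Chen, Dang, Hong and Song and removes its auxiliary hypotheses.
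\end{abstract}
\maketitle

\section{Introduction}

Solutions of autonomous stochastic ordinary differential equations (SODEs), stochastic evolution equations (SEEs) and stochastic functional differential equations (SFDEs) give rise to time-homogeneous Markov processes. When such a process $\{X_t\}_{t\ge0}$ mixes fast enough, its time-averages obey the strong law of large numbers (LLN) and the central limit theorem (CLT)
\[
\frac1{\sqrt T}\int_0^T\big(f(X_t)-\mu(f)\big)\dd t\overset d\longrightarrow\NN(0,v^2),
\]
where $\mu$ is the invariant measure; see e.g. \cite{KW,Kulik}. In practice, $\mu(f)$ is computed from $k$ steps of a discretization $\{Y_{t_i}\}_{i\in\mathbb N}$ with spatial and temporal step-sizes $\Delta=(h,\tau)$. The normalized error is
\[
\Xi_k^\Delta=\frac1{\sqrt T}\sum_{i=0}^{k-1}\big(f(Y_{t_i})-\mu(f)\big)\tau,\qquad T=k\tau .
\]
For which pairs $(k,\Delta)$ is this error asymptotically normal? How many moments does this take, and how far is its law from the Gaussian one?

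For particular equations, these questions have mostly been approached through the Poisson equation. We refer to \cite{MST,PP,LTX} for Euler-type methods of SODEs, to \cite{Jin} for the backward Euler--Maruyama method, and to \cite{CDHZ} for parabolic SEEs. A Berry--Esseen bound with a logarithmic loss is obtained in \cite{FHX} for the Euler--Maruyama (EM) method with additive noise. The closest work to ours is that of Chen, Dang, Hong and Song \cite{CDHS}, who treat general Markov processes under a weighted contraction condition and a strong error bound of order $|\Delta^\alpha|=h^{\alpha_1}+\tau^{\alpha_2}$. For $\gamma$-H\"older functionals of growth $\|y\|^{p/2}$, they prove the CLT when $k=\lceil\tau^{-1-2\lambda}\rceil$, $0<\lambda<\alpha_2\gamma$, and $h\in\{0,\tau^{\alpha_2/\alpha_1}\}$. Their theorem gives no rate. It requires a lower bound on $\gamma$, an extra tail condition on the mixing function, and at least $(3\vee(1+\lambda^{-1}))(p+(3+4\kappa)\gamma)$ moments, where $\kappa$ is the exponent of the weight. A law of the iterated logarithm for decreasing steps in this framework is given in \cite{CCH}.

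For a fixed chain or sequence, the rate $n^{-1/2}$ is known under several structural hypotheses. These include Harris recurrence with polynomial mixing \cite{Bolt}, a spectral gap, as for iterated Lipschitz maps contracting on average \cite{HP}, and a representation by independent innovations with summable dependence coefficients in $L^3$ \cite{Jirak16,Jirak26}. The chains considered here need not be irreducible, they may mix only polynomially, and the bounds have to be uniform as $\tau\to0$. Remark \ref{rem:jirak} gives a comparison with \cite{Jirak26}.

This paper answers the above questions under the basic assumptions of \cite{CDHS}, in a weakened form. Suppose that the scheme has $q$ bounded moments and that the $\gamma_2$-th power of its mixing function is summable. Put $a=\kappa\gamma_2$. Let $\widehat\Xi_k^\Delta$ be the error centered at the numerical ergodic limit, and let $v_\Delta^2$ be its asymptotic variance. If $q>p+a$ and the variances are nondegenerate, we show that, in the Kolmogorov distance,
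\begin{align*}
\dK\big(\widehat\Xi_k^\Delta,\NN(0,v_\Delta^2)\big)&\le KT^{-\delta/2},\qquad \delta=1\wedge\frac{2(q-p-a)}{p+2a},\\
\dK\big(\Xi_k^\Delta,\NN(0,v^2)\big)&\le K\big(T^{-\delta/2}+\sqrt T\,|\Delta^\alpha|^\gamma\big)
\end{align*}
for all $k$, all $\Delta$ and every $\gamma\in(0,1]$; see Theorems \ref{thm:BE} and \ref{thm:CLT}. These results have two features. First, no relation among $k$, $h$ and $\tau$ is imposed, and the bias is the only obstruction to the CLT. Second, the moment conditions are exact. For $q>2$, the CLT can fail when $q\le p+a$, and the rate $T^{-1/2}$ is guaranteed precisely when $q\ge\frac32p+2a$; see Theorem \ref{thm:sharp}. If $\kappa=0$, the latter is the third moment condition of the independent case.

The proof rests on the observation that the contraction condition improves itself. We restart the given coupling at times at which it halves distances on larger and larger balls, and obtain a mixing rate governed by the moments. State-dependent time scales of this kind go back to \cite{MT}, and contraction is combined with return estimates in \cite{HMS,But}. For $T\lesssim\theta^{-2}$, we expand the characteristic function at frequency $\theta$ by telescoping, in the tradition of \cite{Tikh,DR}. A dyadic decomposition in both time and space makes this work at the endpoint of the moment condition. For longer horizons, a scalar recursion obtained from the coupling takes the place of the Doeblin--Fortet inequality of the spectral method \cite{HP}.

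Section \ref{sec:pre} fixes the setting. Section \ref{sec:main} states the results and applies them. Section \ref{sec:LLN} constructs the coupling and proves the strong LLN. The Berry--Esseen bounds are proved in Section \ref{sec:CLT} from two propositions, whose proofs are in Section \ref{sec:props}. Appendix \ref{app} contains the examples showing optimality.

\section{Preliminaries}\label{sec:pre}

The letters $K$ and $c$ stand for positive constants that may change from line to line. They depend only on $p,\gamma,\|f\|_{p,\gamma}$, on the constants in the assumptions, and on a lower bound for the variance when one is assumed. In particular, they never depend on $k$ or $\Delta$. We write $A\asymp B$ if $cB\le A\le KB$.

\subsection{Settings}
Let $(E,\|\cdot\|)$ be a separable Banach space. For $p\ge1$ and $\gamma\in(0,1]$, the space $\mathcal C_{p,\gamma}$ of \cite{CDHS} consists of the functions $f:E\to\RR$ with
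\[
\|f\|_{p,\gamma}:=\sup_y\frac{|f(y)|}{1+\|y\|^{p/2}}+\sup_{y\ne z}\frac{|f(y)-f(z)|}{(1\wedge\|y-z\|^\gamma)(1+\|y\|^p+\|z\|^p)^{1/2}}<\infty .
\]
Let $\{X_t^y\}_{t\ge0}$, $y\in E$, be a time-homogeneous Markov process with semigroup $P_t$. The step-size $\Delta=(h,\tau)$ ranges over a subset of $[0,1]\times(0,1]$ accumulating at $0$, and $t_k:=k\tau$. For each $\Delta$, the discretization $\{Y^{y,\Delta}_{t_k}\}_{k\in\mathbb N}$, $y\in E^h$, is a time-homogeneous Markov chain on a closed set $E^h\subset E$, with transition operators $P^\Delta_{t_k}$. We set $Y_t^{y,\Delta}:=Y_{t_k}^{y,\Delta}$ for $t\in[t_k,t_{k+1})$. All these processes are defined on one probability space. We fix one initial datum $x\in E$ and its approximations $x^h\in E^h$.

Only the following is needed of the exact process.

\begin{assp}\label{a1}
The semigroup $P_t$ is Feller, and $X^x_t$ converges in distribution to a probability measure $\mu$ as $t\to\infty$.
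\end{assp}

\subsection{Two classical inequalities}
Let $\Phi$ be the standard normal distribution function, and put $\dK(\xi,\NN(0,w^2)):=\sup_z|\PP(\xi\le z)-\Phi(z/w)|$. Esseen's smoothing inequality \cite[Chapter V]{Petrov} states that, with an absolute constant $C$, for all $w,\theta_0>0$,
\begin{equation}\label{esseen}
\dK\big(\xi,\NN(0,w^2)\big)\le C\int_{-\theta_0}^{\theta_0}\big|\E e^{\ii\theta\xi}-e^{-w^2\theta^2/2}\big|\frac{\dd\theta}{|\theta|}+\frac C{w\theta_0}.
\end{equation}
The dominated ergodic theorem \cite[Section 1.6]{Krengel} states that, for a stationary sequence $(\xi_j)$ and $r>1$,
\begin{equation}\label{maximal}
\Big\|\sup_{n\ge1}\frac1n\sum_{j=1}^n|\xi_j|\Big\|_{L^r}\le\frac r{r-1}\|\xi_1\|_{L^r}.
\end{equation}

\section{Main results and applications}\label{sec:main}

\subsection{Sufficient conditions and main results}

\begin{assp}\label{a2}
There are $q>1$, $\kappa\ge0$, $\gamma_2\in(0,1]$ and $L_1,L_2>0$ such that the following hold for every $\Delta$.
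\begin{itemize}
\item[(i)] $\sup_{k\ge0}\E\|Y^{x^h,\Delta}_{t_k}\|^q\le L_1$.
\item[(ii)] There is a function $\rho^\Delta\ge0$ with $\tau\sum_{k\ge0}\rho^\Delta(t_k)^{\gamma_2}\le L_2$ such that, for $y,z\in E^h$ and $k\ge0$,
\[
\E\|Y^{y,\Delta}_{t_k}-Y^{z,\Delta}_{t_k}\|\le\|y-z\|\,(1+\|y\|^\kappa+\|z\|^\kappa)\,\rho^\Delta(t_k).
\]
\end{itemize}
\end{assp}

\begin{assp}\label{a3}
There are $\alpha_1,\alpha_2,L_3>0$ such that, with $|\Delta^\alpha|:=h^{\alpha_1}+\tau^{\alpha_2}$,
\[
\sup_{t\ge0}\big(\E\|X_t^x-Y_t^{x^h,\Delta}\|^2\big)^{1/2}\le L_3|\Delta^\alpha| .
\]
\end{assp}

Put $a:=\kappa\gamma_2$. When $q>p+a$, define
\begin{equation}\label{delta}
\delta:=1\wedge\frac{2(q-p-a)}{p+2a}\in(0,1],\qquad\text{so that}\qquad (2+\delta)\frac p2+(1+\delta)a\le q .
\end{equation}
We begin with the strong LLN.

\begin{theorem}\label{thm:LLN}
Let Assumption \ref{a2} hold, $q>p+a$, and $f\in\mathcal C_{p,\gamma}$ with $\gamma\in(0,1]$. Then the discretization has a unique invariant measure $\mu^\Delta$, and $\frac1k\sum_{i=0}^{k-1}f(Y_{t_i}^{x^h,\Delta})\to\mu^\Delta(f)$ a.s. If Assumptions \ref{a1} and \ref{a3} also hold, then the bias $B_\Delta:=\mu^\Delta(f)-\mu(f)$ satisfies $|B_\Delta|\le K|\Delta^\alpha|^\gamma$.
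\end{theorem}

With $T:=k\tau$, set
\[
\widehat\Xi^\Delta_k:=\frac1{\sqrt T}\sum_{i=0}^{k-1}\big(f(Y^{x^h,\Delta}_{t_i})-\mu^\Delta(f)\big)\tau,\qquad \Xi_k^\Delta:=\widehat\Xi_k^\Delta+\sqrt T\,B_\Delta .
\]
Let $\Gamma_\Delta(t_k):=\mu^\Delta(fP^\Delta_{t_k}f)-\mu^\Delta(f)^2$ and $\Gamma(t):=\mu(fP_tf)-\mu(f)^2$, and define
\[
v_\Delta^2:=\tau\Gamma_\Delta(0)+2\tau\sum_{k\ge1}\Gamma_\Delta(t_k),\qquad v^2:=2\int_0^\infty\Gamma(t)\dd t .
\]
The first Berry--Esseen bound involves the scheme alone.

\begin{theorem}\label{thm:BE}
Let Assumption \ref{a2} hold, $q>p+a$, and $f\in\mathcal C_{p,\gamma}$ with $\gamma\in(0,1]$. Then the series for $v_\Delta^2$ converges absolutely, and $0\le v_\Delta^2\le K$. For every $v_0>0$, there is $K$ such that, for all $k\ge1$ and all $\Delta$ with $v_\Delta\ge v_0$,
\[
\dK\big(\widehat\Xi_k^\Delta,\NN(0,v_\Delta^2)\big)\le KT^{-\delta/2}.
\]
In particular, the rate is $T^{-1/2}$ whenever $q\ge\frac32p+2a$.
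\end{theorem}

The next theorem concerns the fluctuations around the exact ergodic limit.

\begin{theorem}\label{thm:CLT}
Let Assumptions \ref{a1}--\ref{a3} hold, $q>p+a$, and $f\in\mathcal C_{p,\gamma}$ with $\gamma\in(0,1]$. Then $\Gamma$ is integrable, and $|v_\Delta^2-v^2|\le K|\Delta^\alpha|^{\gamma\delta/(1+\delta)}$. Moreover, the following hold.
\begin{itemize}
\item[(i)] Along every sequence with $\Delta\to0$ and $T\to\infty$, we have $\widehat\Xi_k^\Delta\overset d\to\NN(0,v^2)$. Along such a sequence, $\Xi_k^\Delta\overset d\to\NN(0,v^2)$ if and only if $\sqrt T\,B_\Delta\to0$.
\item[(ii)] If $v>0$, then for all $k\ge1$ and all $\Delta$,
\begin{align*}
\dK\big(\Xi_k^\Delta,\NN(0,v^2)\big)&\le K\big(T^{-\delta/2}+|\Delta^\alpha|^{\gamma\delta/(1+\delta)}+\sqrt T\,|B_\Delta|\big)\\
&\le K\big(T^{-\delta/2}+\sqrt T\,|\Delta^\alpha|^\gamma\big).
\end{align*}
\end{itemize}
\end{theorem}

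These statements cannot be improved under the stated assumptions.

\begin{theorem}\label{thm:sharp}
There are examples with $E^h=E=\RR^2$ and $v>0$ that satisfy Assumptions \ref{a1}--\ref{a3} and have the following properties.
\begin{itemize}
\item[(i)] Given $\gamma\in(0,1]$, $\alpha_1>0$ and $\alpha_2\in(0,\frac12]$, there is an example with $\kappa=0$, all moments bounded and $f\in\mathcal C_{1,\gamma}$ such that, whenever $T\ge1$ and $|\Delta^\alpha|\le\frac12$,
\begin{align*}
\dK\big(\widehat\Xi_k^\Delta,\NN(0,v_\Delta^2)\big)&\ge cT^{-1/2},\\
\dK\big(\Xi_k^\Delta,\NN(0,v^2)\big)&\ge c\min\big\{1,\,T^{-1/2}+\sqrt T\,|\Delta^\alpha|^\gamma\big\}.
\end{align*}
\item[(ii)] Given $p\ge1$, $\kappa\ge0$, $\gamma_2\in(0,1]$ and $2<q<\frac32p+2a$, there are an example with these parameters, $f\in\mathcal C_{p,1}$ with $B_\Delta\equiv0$, and horizons $T=T(\tau)\to\infty$ as $\tau\to0$, such that the following holds. If $q>p+a$, then $\dK(\widehat\Xi_k^\Delta,\NN(0,v_\Delta^2))\ge cT^{-\delta/2}$ for small $\tau$. If $q\le p+a$, then no subsequence of $\widehat\Xi_k^\Delta=\Xi_k^\Delta$ has a Gaussian limit as $\tau\to0$.
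\end{itemize}
\end{theorem}

\begin{rem}
Assumptions 1--3 of \cite{CDHS} imply ours. For Assumption \ref{a1}, run the proof of Lemma \ref{lem:inv} in continuous time. The hypotheses of \cite[Theorem 3.1]{CDHS} imply $q>p+a$. Those of \cite[Theorem 3.2]{CDHS} imply $q\ge3(p+4a)$, and hence $\delta=1$. Both theorems are therefore contained in ours. In the setting of the latter, with $v>0$, we obtain the rate $\tau^\lambda+\tau^{\alpha_2\gamma-\lambda}$. By Theorem \ref{thm:sharp}(i), the range $\lambda<\alpha_2\gamma$ cannot be enlarged in general. On the other hand, any better estimate of $B_\Delta$, such as a weak error bound, enlarges it through Theorem \ref{thm:CLT}(i).
\end{rem}

\begin{rem}
In \cite{CDHS}, the contraction is assumed in mean square. The examples of Theorem \ref{thm:sharp} satisfy this stronger condition on $\RR^2$ when $\kappa=0$, and on a closed invariant subset when $\kappa>0$; see Appendix \ref{app}. We do not claim optimality in the narrower class where $\kappa>0$, the contraction holds in mean square and $E^h$ is a linear space. Nor do we claim it for the moment condition in Theorem \ref{thm:LLN} or for the estimate of $|v_\Delta^2-v^2|$.
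\end{rem}

\subsection{Applications}

\subsubsection{Schemes with moments of all orders}
According to \cite[Section 3.2]{CDHS}, Assumption \ref{a2} holds with $\kappa=0$ and every $q$ for the backward EM method of dissipative SODEs, for spectral Galerkin full discretizations of SEEs including the stochastic Allen--Cahn equation, and for the EM method of dissipative SFDEs. For these schemes $\delta=1$, so Theorem \ref{thm:BE} gives the rate $T^{-1/2}$ for all $p$ and $\gamma$. Theorem \ref{thm:CLT} applies with any $\alpha$ for which Assumption \ref{a3} holds at the chosen initial datum.

\subsubsection{SODEs with finitely many moments}
Consider the EM method for $\dd X_t=F(X_t)\dd t+G(X_t)\dd W_t$ in $\RR^d$. Suppose that $F,G$ are Lipschitz and that, for some $q>2$ and $c_0>0$,
\[
2\langle y-z,F(y)-F(z)\rangle+(q-1)\|G(y)-G(z)\|_{\mathrm{HS}}^2\le-c_0\|y-z\|^2 .
\]
For small $\tau$, the usual one-step estimates give $P^\Delta_\tau\mathcal V\le(1-c\tau)\mathcal V+K\tau$ with $\mathcal V(y)=(1+\|y\|^2)^{q/2}$. They also show that each step multiplies the mean square distance of two numerical solutions by at most $1-c\tau$, and that the mean square error $\epsilon_k$ obeys $\epsilon_{k+1}\le(1-c\tau)\epsilon_k+K\tau^2$. Thus Assumptions \ref{a1}--\ref{a3} hold with $\kappa=0$ and $|\Delta^\alpha|=\tau^{1/2}$. For Lipschitz $f$, where $p=2$ and $\gamma=1$, the CLT holds when $T\to\infty$ and $T\tau\to0$. If $q\ge3$ and $v>0$, the error is at most $K(T^{-1/2}+\sqrt{T\tau})$. In comparison, \cite[Theorem 3.2]{CDHS} requires $q\ge15$ for this class. The difference matters for equations such as $\dd X_t=-X_t\dd t+\sqrt{s(1+X_t^2)}\,\dd W_t$, whose invariant measure has only the moments of order less than $1+2/s$.

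\section{Proof of the numerical strong LLN}\label{sec:LLN}

Throughout Sections \ref{sec:LLN}--\ref{sec:props}, Assumption \ref{a2} holds and $q>p+a$. For a fixed $\Delta$, we write $Y^y_t$, $Q_t$ and $\rho$ for $Y^{y,\Delta}_t$, $P_t^\Delta$ and $\rho^\Delta$. Sums over time variables run over the grid $\TT:=\tau\mathbb N$. Put $V(y):=1+\|y-x^h\|$. Since $\|x^h\|\le K$, we have $\sup_t\E V(Y_t^{x^h})^q\le K$ and
\begin{equation}\label{f}
|f|\le KV^{p/2},\qquad|f(y)-f(z)|\le K(1\wedge\|y-z\|^\gamma)\big(V(y)\vee V(z)\big)^{p/2}.
\end{equation}
There is also a constant $K_0$ such that
\begin{equation}\label{ball}
\E\|Y_u^y-Y_u^z\|\le K_0\Lambda^\kappa\rho(u)\|y-z\|\qquad\text{if }V(y)\vee V(z)\le\Lambda .
\end{equation}
For $\Lambda\ge1$, the number of $u\in\TT$ with $K_0\Lambda^\kappa\rho(u)>\frac12$ is at most $\tau^{-1}L_2(2K_0)^{\gamma_2}\Lambda^a$. Hence, with $C_0:=3+L_2(2K_0)^{\gamma_2}$, we can choose
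\begin{equation}\label{good}
u(\Lambda)\in\TT\cap[\Lambda^a,C_0\Lambda^a]\qquad\text{with}\qquad K_0\Lambda^\kappa\rho(u(\Lambda))\le\tfrac12 .
\end{equation}

\subsection{Numerical invariant measure}

\begin{lemma}\label{lem:inv}
The chain is Feller and has a unique invariant measure $\mu^\Delta$. Moreover, $Y_t^{x^h}\overset d\to\mu^\Delta$ as $t\to\infty$, and $\mu^\Delta(V^q)\le K$.
\end{lemma}

\begin{proof}
The Feller property follows from \eqref{ball}. Let $g$ be $1$-Lipschitz with $|g|\le1$, and let $u\le t\le t'$ be in $\TT$. By \eqref{ball} and the Markov inequality,
\[
|\E g(Y^{x^h}_t)-\E g(Y^{x^h}_{t'})|\le\E\big|Q_ug(Y^{x^h}_{t-u})-Q_ug(Y^{x^h}_{t'-u})\big|\le K\Lambda^{-q}+K\Lambda^{1+\kappa}\rho(u).
\]
Since $\inf\rho=0$, the laws of $Y^{x^h}_t$ form a Cauchy sequence in the bounded Lipschitz metric, which is complete. The limit $\mu^\Delta$ is invariant by the Feller property, and $\mu^\Delta(V^q)\le K$ by the Fatou lemma. Finally, $Q_ug(y)-Q_ug(z)\to0$ boundedly along any sequence with $\rho(u)\to0$. Integrating this against two invariant measures gives uniqueness.
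\end{proof}

Put $\pi(r):=\mu^\Delta(V\ge r)$. The next lemma describes how the stationary chain returns from large values.

\begin{lemma}\label{lem:return}
Let $\{Y_t\}_{t\in\tau\mathbb Z}$ be the stationary chain, and let $A\in\sigma(Y_s:s\le0)$. If $r,\Lambda\ge1$, $m\ge1$ is an integer, and $t\in\TT$ satisfies $t\ge C_0m\Lambda^a$, then
\[
\PP\big(A,\,V(Y_t)\ge r\big)\le m\pi(\Lambda)+\PP(A)\,\frac{2^{-m}\Lambda+K}r .
\]
\end{lemma}

\begin{proof}
Let $u=u(\Lambda)$ and $s_i=t-(m-i)u\ge0$ for $0\le i\le m$. If $V(y)\le\Lambda$, then
\[
Q_uV(y)\le Q_uV(x^h)+\tfrac12\|y-x^h\|\le K+\tfrac12V(y).
\]
Let $G_i:=A\cap\{V(Y_{s_l})\le\Lambda\text{ for }0\le l<i\}$. For $1\le i\le m$, the Markov property gives
\[
\E[V(Y_{s_i});G_i]\le K\PP(A)+\tfrac12\E[V(Y_{s_{i-1}});G_i].
\]
The last expectation is at most $\Lambda\PP(A)$ for $i=1$, and at most $\E[V(Y_{s_{i-1}});G_{i-1}]$ for $i\ge2$. Thus $\E[V(Y_t);G_m]\le(2^{-m}\Lambda+2K)\PP(A)$. We conclude by the Markov inequality and $\PP(A\setminus G_m)\le m\pi(\Lambda)$.
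\end{proof}

\subsection{A coupling with restarts}\label{sec:coupling}
We first fix parameters depending only on $p,q,a$, with the convention $q/a=\infty$ if $a=0$. By \eqref{delta}, $q-\frac p2>(1+\delta)a$. We may therefore choose $\omega>0$ and then an integer $N$ such that
\begin{equation}\label{omega}
a\omega<1,\qquad q\omega>1+\delta,\qquad N\ge\omega+3+4(q+1)/b_0,\qquad\text{where } b_0:=\delta p/2.
\end{equation}
Next we choose $\sigma\in(1,q/a)$ close enough to $q/a$ that
\begin{equation}\label{sigma}
\sigma\Big(1-\frac p{2q}\Big)\ge1+\delta,\qquad\sigma-N(q-a\sigma)>1+\delta .
\end{equation}
Finally, we take $b>0$ with $bq-1\ge\sigma(1+ab)$. For $j\ge1$, set
\[
\Lambda_j:=j^b,\qquad u_j:=u(\Lambda_j),\qquad\ft_1:=0,\qquad\ft_{j+1}:=\ft_j+u_j .
\]
We call the $\ft_j$ restart times. By \eqref{good}, $u_j\ge1$ and $1+\ft_j\asymp j^{1+ab}$. In particular, for every real $m\ge1$ there is a restart time in $[m,Km]$.

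Let $Y_0$ have law $\nu\in\{\delta_{x^h},\mu^\Delta\}$, and let $Y_0'$ have law $\mu^\Delta$ and be independent of $Y_0$. We construct $(Y,Y')$ block by block. Given the joint past up to $\ft_j$, with $(Y_{\ft_j},Y'_{\ft_j})=(y,z)$, the path $(Y_{\ft_j+u},Y'_{\ft_j+u})_{0\le u\le u_j}$ has the law of $(Y_u^y,Y_u^z)_{0\le u\le u_j}$. This law is weakly continuous in $(y,z)$ by \eqref{ball}, so it defines a measurable kernel.

Given the joint past up to any restart time, each of $Y$ and $Y'$ continues as a copy of the chain. In particular, $Y'$ is stationary and independent of $Y_0$. Both components have $q$-th moments bounded by $K$. Put $D_t:=\|Y_t-Y_t'\|$ and $Z_t:=1\wedge D_t^\gamma$.

\begin{lemma}\label{lem:coupling}
For $j\ge1$ and $w\ge0$,
\begin{gather}
\E Z_{\ft_j}\le K(1+\ft_j)^{-\sigma},\qquad\tau\sum_{t\ge w}\E Z_t\le K(1+w)^{1-\sigma},\label{Z}\\
\tau\sum_{t\ge w}\E|f(Y_t)-f(Y_t')|\le K(1+w)^{-\delta}.\label{tail}
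\end{gather}
\end{lemma}

\begin{proof}
Let $G_j$ be the event that $V(Y_{\ft_i})\vee V(Y'_{\ft_i})\le\Lambda_i$ for all $\lceil j/2\rceil\le i\le j$. Then
\[
\PP(G_j^c)\le Kj^{1-bq}\le K(1+\ft_j)^{-\sigma}.
\]
Conditioning successively at the restart times and using \eqref{ball}--\eqref{good}, we get $\E[D_{\ft_j};G_j]\le2^{1-\lfloor j/2\rfloor}\Lambda_j$. The Jensen inequality gives the first bound in \eqref{Z}.

Let $\eta:=\gamma\wedge\gamma_2$. For $0\le u<u_j$, \eqref{ball} and $Z_t\le D_t^\eta$ yield
\[
\E Z_{\ft_j+u}\le\PP(G_j^c)+\big(K\Lambda_j^{1+\kappa}2^{-j/2}\rho(u)\big)^\eta\le K(1+\ft_j)^{-\sigma}\big(1+\rho(u)^{\gamma_2}\big).
\]
Since $u_j\ge1$ and $1+\ft_{j+1}\le K(1+\ft_j)$, it follows that
\[
\tau\sum_{\ft_j\le t<\ft_{j+1}}\E Z_t\le Ku_j(1+\ft_j)^{-\sigma}\le K\int_{\ft_j}^{\ft_{j+1}}(1+s)^{-\sigma}\dd s .
\]
Summing over $j$ gives the second bound in \eqref{Z}. Finally, by \eqref{f}, the H\"older inequality and \eqref{sigma},
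\[
\tau\sum_{w\le t<2w+1}\E|f(Y_t)-f(Y'_t)|\le K\Big(\tau\sum_{t\ge w}\E Z_t\Big)^{1-\frac p{2q}}(1+w)^{\frac p{2q}}\le K(1+w)^{-\delta}.
\]
Apply this with $2^i(1+w)$ in place of $1+w$, and sum over $i\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LLN}}
Being the unique invariant measure, $\mu^\Delta$ is ergodic. By the Birkhoff theorem, the averages of $f(Y'_t)$ converge a.s. to $\mu^\Delta(f)$. By \eqref{tail} with $\nu=\delta_{x^h}$, we have $\sum_t|f(Y_t)-f(Y'_t)|<\infty$ a.s. This proves the first assertion.

Now let Assumptions \ref{a1} and \ref{a3} hold. Letting $\Delta\to0$, the Fatou lemma gives $\sup_t\E\|X^x_t\|^q\le L_1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{strong}
\sup_{t\ge0}\E|f(X_t^x)-f(Y_t^{x^h,\Delta})|\le K|\Delta^\alpha|^\gamma .
\end{equation}
As $t\to\infty$, weak convergence and uniform integrability give $\E f(X^x_t)\to\mu(f)$ and $\E f(Y_t^{x^h,\Delta})\to\mu^\Delta(f)$. Hence $|B_\Delta|\le K|\Delta^\alpha|^\gamma$.\qed

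\section{Proof of the numerical CLT}\label{sec:CLT}

\subsection{Some properties of the characteristic function}
In this subsection and in Section \ref{sec:props}, we replace $f$ by $f-\mu^\Delta(f)$, which preserves \eqref{f}. For a copy $Y$ of the chain, put $S_t:=\tau\sum_{0\le u<t}f(Y_u)$. For $|\theta|\le1$ and $t\in\TT$, set
\[
\psi_t(y):=\E\big[e^{\ii\theta S_t}\,\big|\,Y_0=y\big],\qquad\phi_t:=\mu^\Delta(\psi_t),\qquad g_t:=e^{-v_\Delta^2\theta^2t/2}.
\]
For real $s$, let $A_s:=\sup\{\mu^\Delta(|\psi_t|):t\in\TT,\ t\ge s\}$. This function is nonincreasing and equals $1$ for $s\le0$. The following two propositions are proved in Section \ref{sec:props}.

\begin{prop}\label{prop:short}
We have $\tau\sum_l(1+l)^\delta|\Gamma_\Delta(l)|\le K$ and $0\le v_\Delta^2\le K$. Moreover,
\[
|\phi_t-g_t|\le K|\theta|^\delta(1+\theta^2t),\qquad t\in\TT .
\]
\end{prop}

\begin{prop}\label{prop:dec}
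There is a constant $C_1$ such that, for $\nu\in\{\delta_{x^h},\mu^\Delta\}$, $t\in\TT$ and real $m\ge1$,
\[
\nu(|\psi_t-\phi_t|)\le K|\theta|,\qquad\nu(|\psi_t-\phi_t|)\le K|\theta|\big(A_{t-C_1m}+m^{-\delta}\big).
\]
\end{prop}

Together they give
\begin{equation}\label{short}
|\psi_t(x^h)-g_t|\le K|\theta|^\delta(1+\theta^2t).
\end{equation}
We now improve this estimate when $\theta^2t$ is large.

\begin{prop}\label{prop:long}
Let $v_\Delta\ge v_0>0$. There is $\theta_0\in(0,1]$, independent of $\Delta$, such that, for $|\theta|\le\theta_0$ and $T\in\TT$ with $T\ge1$,
\[
|\psi_T(x^h)-g_T|\le K|\theta|^\delta\,\mathcal E,\qquad\mathcal E:=e^{-c|\theta|\sqrt T}+T^{-\delta/2}.
\]
\end{prop}

\begin{proof}
By \eqref{short}, we may assume that $\theta^2T\ge1$. Let $n$ be the least element of $\TT$ with $v_\Delta^2\theta^2n\ge4$. Then $n\asymp\theta^{-2}$ and $g_n\le e^{-2}$.

\emph{Step 1: Decay of $A_s$.}
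By Propositions \ref{prop:short} and \ref{prop:dec}, $\mu^\Delta(|\psi_n|)\le e^{-2}+K|\theta|^\delta\le\frac14$ if $\theta_0$ is small. The Markov property gives
\[
\psi_{t+n}(y)-\phi_t\psi_n(y)=\E\big[e^{\ii\theta S_n}(\psi_t(Y_n)-\phi_t)\,\big|\,Y_0=y\big].
\]
By invariance of $\mu^\Delta$,
\begin{equation}\label{block}
\mu^\Delta(|\psi_{t+n}-\phi_t\psi_n|)\le\mu^\Delta(|\psi_t-\phi_t|).
\end{equation}
After decreasing $\theta_0$, we obtain from Proposition \ref{prop:dec} that, for all $m\ge1$,
\[
\mu^\Delta(|\psi_{t+n}|)\le\tfrac14A_t+K|\theta|\big(A_{t-C_1m}+m^{-\delta}\big)\le\tfrac12A_{t-C_1m}+m^{-\delta}.
\]
Thus $A_{s+C_1m+n}\le\frac12A_s+m^{-\delta}$ for $s\ge0$. Iterating,
\[
A_s\le2^{1-s/(C_1m+n)}+2m^{-\delta}.
\]
Take $m=\sqrt T/|\theta|$. Then $n\le Km$ and $m\ge\sqrt T$, so $A_{T/4}\le K\mathcal E$.

Next we use Proposition \ref{prop:dec} with $m=T/(4C_1)$. If this number is less than $1$, then $\mathcal E$ is bounded below, and we use the first estimate of that proposition instead. In either case,
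\begin{equation}\label{late}
|\phi_t|\le K\mathcal E,\qquad\nu(|\psi_t-\phi_t|)\le K|\theta|\mathcal E\qquad\text{for }t\ge T/2 .
\end{equation}

\emph{Step 2: Accumulation of the block errors.}
Let $\epsilon_t:=\phi_{t+n}-g_n\phi_t$. By \eqref{block},
\[
|\epsilon_t|\le|\phi_n-g_n||\phi_t|+\mu^\Delta(|\psi_t-\phi_t|).
\]
Hence $|\epsilon_t|\le K|\theta|^\delta$ for all $t$, and $|\epsilon_t|\le K|\theta|^\delta\mathcal E$ for $t\ge T/2$. Write $T=jn+s$ with $j\in\mathbb N$ and $0\le s<n$. Then
\[
\phi_T-g_T=g_n^j(\phi_s-g_s)+\sum_{i=1}^jg_n^{i-1}\epsilon_{T-in}.
\]
The terms with $in\le T/2$ contribute at most $K|\theta|^\delta\mathcal E$. All the other terms together contribute at most $K|\theta|^\delta e^{-T/n}$. This is at most $K|\theta|^\delta\mathcal E$, since $T/n\ge c\theta^2T\ge c|\theta|\sqrt T$. We conclude by \eqref{late} with $\nu=\delta_{x^h}$ and $t=T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BE}}
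The assertions on $v_\Delta^2$ are part of Proposition \ref{prop:short}. The bound is trivial for $T<1$. For $T\ge1$, apply \eqref{esseen} to $\sqrt T\,\widehat\Xi_k^\Delta$ with $w=v_\Delta\sqrt T$. Proposition \ref{prop:long} yields
\[
\dK\big(\widehat\Xi_k^\Delta,\NN(0,v_\Delta^2)\big)\le K\int_0^{\theta_0}\theta^{\delta-1}\big(e^{-c\theta\sqrt T}+T^{-\delta/2}\big)\dd\theta+KT^{-1/2}\le KT^{-\delta/2}.\qed
\]

\subsection{Proof of Theorem \ref{thm:CLT}}
Write $\varepsilon_\Delta:=|\Delta^\alpha|^\gamma$, and extend $\Gamma_\Delta$ to be constant on each $[t_k,t_{k+1})$.

\emph{Step 1: $v_\Delta^2\to v^2$.}
Fix $t\ge0$, and let $u\to\infty$ in $\TT$. By the Feller property, $(X^x_u,X^x_{u+t})$ and $(Y^{x^h,\Delta}_u,Y^{x^h,\Delta}_{u+t})$ converge in distribution to the corresponding stationary pairs. The variables $f(X_u^x)$ and $f(Y_u^{x^h,\Delta})$ are bounded in $L^{2q/p}$, and $2q/p>2$. Therefore
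\[
\mathrm{Cov}\big(f(X_u^x),f(X^x_{u+t})\big)\to\Gamma(t),\qquad\mathrm{Cov}\big(f(Y^{x^h,\Delta}_u),f(Y^{x^h,\Delta}_{u+t})\big)\to\Gamma_\Delta(t).
\]
Interpolating between \eqref{strong} and the $L^{2q/p}$ bound shows that
\[
\sup_u\|f(X^x_u)-f(Y_u^{x^h,\Delta})\|_{L^2}\to0\qquad\text{as }\Delta\to0 .
\]
So $\Gamma_\Delta\to\Gamma$ uniformly. By Proposition \ref{prop:short}, $\int_w^\infty|\Gamma_\Delta|\le Kw^{-\delta}$ for $w\ge1$. Hence $\Gamma$ is integrable, and $\Gamma_\Delta\to\Gamma$ in $L^1(0,\infty)$. It follows that $v_\Delta^2=2\int_0^\infty\Gamma_\Delta-\tau\Gamma_\Delta(0)\to v^2$.

\emph{Step 2: The rate for the variance.}
For real $T\ge1$, let
\[
I^\Delta:=T^{-1/2}\int_0^T\big(f(Y_t^{x^h,\Delta})-\mu^\Delta(f)\big)\dd t .
\]
Rounding $T$ down to the grid changes $I^\Delta$ by at most $KT^{-1/2}$ in $L^1$. Thus \eqref{short} with $\theta=T^{-1/2}$ gives $|\E e^{\ii I^\Delta}-e^{-v_\Delta^2/2}|\le KT^{-\delta/2}$. For a second step-size $\Delta'$, \eqref{strong} and the bound on the bias give $\E|I^\Delta-I^{\Delta'}|\le K\sqrt T(\varepsilon_\Delta+\varepsilon_{\Delta'})$. Letting $\Delta'\to0$ and using $v_\Delta\vee v\le K$, we find
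\[
|v_\Delta^2-v^2|\le K\big|e^{-v_\Delta^2/2}-e^{-v^2/2}\big|\le K\big(T^{-\delta/2}+\sqrt T\,\varepsilon_\Delta\big).
\]
The choice $T=1\vee\varepsilon_\Delta^{-2/(1+\delta)}$ gives $|v_\Delta^2-v^2|\le K\varepsilon_\Delta^{\delta/(1+\delta)}$.

\emph{Step 3: Conclusion.}
For $\iota\in\RR$, \eqref{short} with $\theta=\iota/\sqrt T$ and Step 1 give $\E e^{\ii\iota\widehat\Xi_k^\Delta}\to e^{-v^2\iota^2/2}$. This is the first claim in (i). The second follows because $\Xi_k^\Delta-\widehat\Xi_k^\Delta=\sqrt T\,B_\Delta$ is deterministic.

For (ii), we may assume that $v_\Delta^2\ge v^2/2$, since otherwise $\varepsilon_\Delta\ge c$ by Step 2 and the bound is trivial. The Kolmogorov distance between $\NN(\sqrt TB_\Delta,v_\Delta^2)$ and $\NN(0,v^2)$ is then at most $K(\sqrt T|B_\Delta|+|v_\Delta^2-v^2|)$. Theorem \ref{thm:BE} and Step 2 give the first inequality. The second follows from $|B_\Delta|\le K\varepsilon_\Delta$ and
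\[
\varepsilon_\Delta^{\frac\delta{1+\delta}}=\big(T^{-\delta/2}\big)^{\frac1{1+\delta}}\big(\sqrt T\,\varepsilon_\Delta\big)^{\frac\delta{1+\delta}}\le T^{-\delta/2}+\sqrt T\,\varepsilon_\Delta .\qed
\]

\section{Proofs of Propositions in Section \ref{sec:CLT}}\label{sec:props}

\subsection{Proof of Proposition \ref{prop:dec}}
We use the coupling of Section \ref{sec:coupling}, and denote by $S_t'$ the sum along $Y'$. Since
\[
\psi_t(Y_0)-\phi_t=\E\big[e^{\ii\theta S_t}-e^{\ii\theta S_t'}\,\big|\,Y_0\big],
\]
the first estimate follows from \eqref{tail} with $w=0$.

For the second, choose a restart time $r\in[m,C_1m/2]$, which is possible for a suitable constant $C_1$. If $t\le C_1m$, then $A_{t-C_1m}=1$ and we are done. So let $t\ge2r$. Conditioning on the joint past at time $r$ and using \eqref{tail}, we get for every $s\in\TT$
\begin{equation}\label{dec1}
\E|\psi_s(Y_r)-\psi_s(Y'_r)|\le|\theta|\,\tau\sum_{u\ge r}\E|f(Y_u)-f(Y_u')|\le K|\theta|m^{-\delta}.
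\end{equation}
Take first $\nu=\mu^\Delta$ and $s=t-2r$. We have $|\psi_{t-r}(Y_0)|\le\E[|\psi_s(Y_r)|\,|\,Y_0]$. Since $Y'$ is independent of $Y_0$, we also have $\E[|\psi_s(Y_r')|\,|\,Y_0]\le A_s$. Hence \eqref{dec1} implies
\begin{equation}\label{dec2}
\mu^\Delta\big((|\psi_{t-r}|-A_{t-2r})_+\big)\le K|\theta|m^{-\delta}.
\end{equation}
Now, for either choice of $\nu$, the difference $\psi_t(Y_0)-\phi_t$ is the conditional expectation, given $Y_0$, of
\[
e^{\ii\theta S_r}\big(\psi_{t-r}(Y_r)-\psi_{t-r}(Y'_r)\big)+\big(e^{\ii\theta S_r}-e^{\ii\theta S_r'}\big)\psi_{t-r}(Y_r').
\]
The first term is controlled by \eqref{dec1}. The modulus of the second is at most
\[
|\theta||S_r-S_r'|\,A_{t-2r}+2\big(|\psi_{t-r}(Y_r')|-A_{t-2r}\big)_+ .
\]
By \eqref{tail} and \eqref{dec2}, this has expectation at most $K|\theta|(A_{t-2r}+m^{-\delta})$. Since $A_{t-2r}\le A_{t-C_1m}$, the proof is complete.\qed

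\subsection{A summation lemma}\label{sec:sum}
Let $\{Y_t\}_{t\in\tau\mathbb Z}$ be the stationary chain, and put $\mathcal F_t:=\sigma(Y_s:s\le t)$. Take $Y_0'$ of law $\mu^\Delta$ independent of $\mathcal F_0$, and couple $Y$ with $Y'$ for $t\ge0$ as in Section \ref{sec:coupling}. Then $Y'$ is independent of $\mathcal F_0$. Define
\[
M_t:=\sup_{0<u\in\TT}\frac\tau u\sum_{t-u\le s<t}|f(Y_s)|,\qquad U:=V(Y_0)\vee M_0^{2/p}\ge1,
\]
where $s$ runs over $\tau\mathbb Z$. The variable $U$ is $\mathcal F_0$-measurable. By \eqref{maximal} in $L^{2q/p}$, applied backwards in time, $\E U^q\le K$.

The following lemma is the step that allows equality in \eqref{delta}.

\begin{lemma}\label{lem:key}
Let $b_1,b_2\ge b_0$ satisfy $b_1+b_2=(2+\delta)p/2$. For $n\in\mathbb N$, let $(s_n,s_n')$ be a pair of random times in $\TT\cap[2^n,\infty)$, independent of $(Y,Y')$. Put
\[
\zeta_n:=Z_{s_n}\vee Z_{s_n'},\qquad W_n:=\max\big\{V(Y_{s_n}),V(Y_{s_n'}),V(Y'_{s_n}),V(Y'_{s_n'})\big\}.
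\]
If $\E\zeta_n\le K2^{-n\sigma}$ for all $n$, then
\[
\sum_{n\ge0}2^{n(1+\delta)}\,\E\big[U^{b_1}W_n^{b_2}\zeta_n\big]\le K .
\]
\end{lemma}

\begin{proof}
Set $\beta_j:=2^{jq}\big(\pi(2^j)+\PP(U\ge2^j)\big)$, so that $\sum_{j\ge0}\beta_j\le K$. For integers $0\le d\le j$, let
\[
\Omega_{n,j,d}:=\big\{2^j\le U\vee W_n<2^{j+1},\ \ 2^{j-d}\le U\wedge W_n<2^{j-d+1}\big\}.
\]
On this event, $U^{b_1}W_n^{b_2}\le K2^{j(b_1+b_2)-db_0}$. Write $n=\lceil aj\rceil+i$ with $i\in\mathbb Z$. By \eqref{delta}, $2^{n(1+\delta)+j(b_1+b_2)}\le K2^{i(1+\delta)+jq}$. It therefore suffices to bound
\begin{equation}\label{triple}
\sum_{d,i,j}2^{-db_0}\,2^{i(1+\delta)}\,\Theta_{i,j,d},\qquad\Theta_{i,j,d}:=2^{jq}\,\E[\zeta_n;\Omega_{n,j,d}],
\end{equation}
where only indices with $n\ge0$ and $0\le d\le j$ occur. Since $a\omega<1$, we can fix $i_0\ge1$ such that $2^aC_0Ni\le2^{(1-a\omega)i}$ for all $i\ge i_0$. We split \eqref{triple} into three parts.

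\emph{Case 1: $i\le i_0+db_0/4$.}
By stationarity, $\PP(W_n\ge2^j)\le4\pi(2^j)$, so $\Theta_{i,j,d}\le4\beta_j$. Summing over $j$ and $i$ leaves
\[
K\sum_d2^{-db_0+(1+\delta)db_0/4}\le K .
\]

\emph{Case 2: $i>i_0+db_0/4$ and $j\le Ni$.}
Here
\[
\Theta_{i,j,d}\le K2^{jq-n\sigma}\le K2^{j(q-a\sigma)-i\sigma}\le K2^{-i(\sigma-N(q-a\sigma))}.
\]
There are at most $Ni+1$ values of $j$, so this part is bounded by \eqref{sigma}.

\emph{Case 3: $i>i_0+db_0/4$ and $j>Ni$.}
Take
\[
r=2^{j-d},\qquad\Lambda=2^{j+\lceil\omega i\rceil},\qquad m=Ni .
\]
By the choice of $i_0$, we have $C_0m\Lambda^a\le2^n$. Apply Lemma \ref{lem:return} with $A=\{U\ge r\}$ to $Y_{s_n}$ and $Y_{s_n'}$. For $Y'$, use its independence of $U$ and $\pi(r)\le K/r$. This gives
\[
\PP(\Omega_{n,j,d})\le\PP(U\ge r,\,W_n\ge r)\le2m\pi(\Lambda)+K\PP(U\ge r)\frac{2^{-m}\Lambda+1}r .
\]
Since $j>Ni$ and $d\le4i/b_0$, we deduce from \eqref{omega} that
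\begin{align*}
\Theta_{i,j,d}&\le Ki2^{-q\omega i}\beta_{j+\lceil\omega i\rceil}+K\beta_{j-d}\,2^{(q+1)d+(\omega-N)i}\\
&\le Ki2^{-q\omega i}\beta_{j+\lceil\omega i\rceil}+K\beta_{j-d}\,2^{-3i}.
\end{align*}
Sum first over $j$, then over $i$ using $q\omega>1+\delta$, and finally over $d$. The result is at most $K$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:short}}
We keep the setting of Section \ref{sec:sum}. Put $H_l:=fQ_lf$ and $\bar H_l:=H_l-\Gamma_\Delta(l)$, so that $\mu^\Delta(\bar H_l)=0$. Let $m_n$ be the first restart time that is at least $2^n$. Then $2^n\le m_n\le K2^n$.

\emph{Step 1: Two correlation bounds.}
We claim that
\begin{gather}
\tau\sum_{l\ge0}(1+l)^\delta\,\E\big[U^{(1+\delta)p/2}|Q_lf(Y_0)|\big]\le K,\label{I}\\
\sum_{n\ge0}2^{n\delta}\,\tau\sum_{0\le l\le m_n}\E\big[U^{\delta p/2}|Q_{m_n}\bar H_l(Y_0)|\big]\le K.\label{II}
\end{gather}
In \eqref{I}, the terms with $l<1$ are bounded by the H\"older inequality. For the other terms, use
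\[
Q_lf(Y_0)=\E[f(Y_l)-f(Y_l')\,|\,\mathcal F_0]
\]
and \eqref{f}. Then apply Lemma \ref{lem:key} with $b_1=(1+\delta)p/2$, $b_2=p/2$, and $s_n=s_n'$ uniformly distributed on $\TT\cap[2^n,2^{n+1})$.

For \eqref{II}, use
\[
Q_m\bar H_l(Y_0)=\E\big[f(Y_m)f(Y_{m+l})-f(Y'_m)f(Y'_{m+l})\,\big|\,\mathcal F_0\big].
\]
Let $s_n=m_n$, and let $s_n'$ be uniformly distributed on $\TT\cap[m_n,2m_n]$. By \eqref{f}, the $n$-th term of \eqref{II} is at most $K2^{n(1+\delta)}\E[U^{\delta p/2}W_n^p\zeta_n]$. So Lemma \ref{lem:key} applies with $b_1=\delta p/2$ and $b_2=p$. In both applications, the hypothesis $\E\zeta_n\le K2^{-n\sigma}$ follows from \eqref{Z}.

Since $|f(Y_0)|\le KU^{p/2}$, \eqref{I} gives $\tau\sum_l(1+l)^\delta|\Gamma_\Delta(l)|\le K$. Consequently, $v_\Delta^2=\lim_{t\to\infty}\E S_t^2/t\in[0,K]$.

\emph{Step 2: Decoupling $\bar H_l$ from the past.}
We show that
\begin{equation}\label{III}
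\tau\sum_{l\ge0}\sup_{w\in\TT}\big|\E\big[e^{\ii\theta S_w}\bar H_l(Y_w)\big]\big|\le K|\theta|^\delta .
\end{equation}
Set $S_u:=0$ for $u\le0$. Let $n(l)$ be the least $n$ with $m_n\ge l$, so that $m_{n(l)}\le K(1+l)$. We have
\[
e^{\ii\theta S_w}=1+\big(e^{\ii\theta S_w}-e^{\ii\theta S_{w-m_{n(l)}}}\big)+\sum_{n\ge n(l)}\big(e^{\ii\theta S_{w-m_n}}-e^{\ii\theta S_{w-m_{n+1}}}\big),
\]
where only finitely many terms are nonzero. Multiply by $\bar H_l(Y_w)$ and take expectations. The constant term contributes zero. The $n$-th term of the sum is $\mathcal F_{w-m_n}$-measurable, so there we may replace $\bar H_l(Y_w)$ by $Q_{m_n}\bar H_l(Y_{w-m_n})$. We use $|e^{\ii\xi}-e^{\ii\xi'}|\le2|\xi-\xi'|^\delta$, the bound $|S_t-S_{t-u}|\le uM_t$, and stationarity, to obtain
\begin{align*}
\big|\E\big[e^{\ii\theta S_w}\bar H_l(Y_w)\big]\big|&\le K|\theta|^\delta(1+l)^\delta\,\E\big[M_0^\delta|\bar H_l(Y_0)|\big]\\
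&\quad+K|\theta|^\delta\sum_{n:\,m_n\ge l}2^{n\delta}\,\E\big[M_0^\delta|Q_{m_n}\bar H_l(Y_0)|\big].
\end{align*}
Here $M_0^\delta\le U^{\delta p/2}$, and $\E[M_0^\delta|\bar H_l(Y_0)|]\le K\E[U^{(1+\delta)p/2}|Q_lf(Y_0)|]$. Thus \eqref{III} follows from \eqref{I} and \eqref{II}.

\emph{Step 3: A recursion for $\phi_t$.}
Let $\xi_t:=\theta\tau f(Y_t)$. By \eqref{delta}, $\E|\xi_t|^{2+\delta}\le K\tau|\theta|^{2+\delta}$. Hence
\begin{align*}
\phi_{t+\tau}-\phi_t&=\E\big[e^{\ii\theta S_t}(e^{\ii\xi_t}-1)\big]\\
&=\ii\,\E\big[e^{\ii\theta S_t}\xi_t\big]-\tfrac12\theta^2\tau^2\,\E\big[e^{\ii\theta S_t}H_0(Y_t)\big]+O(\tau|\theta|^{2+\delta}).
\end{align*}
Since $e^{\ii\theta S_t}=1+\sum_{0<l\le t}e^{\ii\theta S_{t-l}}(e^{\ii\xi_{t-l}}-1)$ and $\E\xi_t=0$, the Markov property gives
\begin{align*}
\ii\,\E\big[e^{\ii\theta S_t}\xi_t\big]&=\ii\theta\tau\sum_{0<l\le t}\E\big[e^{\ii\theta S_{t-l}}(e^{\ii\xi_{t-l}}-1)Q_lf(Y_{t-l})\big]\\
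&=-\theta^2\tau^2\sum_{0<l\le t}\E\big[e^{\ii\theta S_{t-l}}H_l(Y_{t-l})\big]+O(\tau|\theta|^{2+\delta}).
\end{align*}
In the last step we used $|e^{\ii\xi}-1-\ii\xi|\le2|\xi|^{1+\delta}$ and \eqref{I}. Next, write
\[
\E\big[e^{\ii\theta S_{t-l}}H_l(Y_{t-l})\big]=\Gamma_\Delta(l)\phi_t+\Gamma_\Delta(l)(\phi_{t-l}-\phi_t)+\E\big[e^{\ii\theta S_{t-l}}\bar H_l(Y_{t-l})\big].
\]
We have $|\phi_{t-l}-\phi_t|\le2|\theta|^\delta\E|S_l|^\delta\le K|\theta|^\delta l^\delta$. By Step 1, we also have $\tau\sum_{l>t}|\Gamma_\Delta(l)|\le K(1+t)^{-\delta}$. Combining these bounds with Step 1 and \eqref{III}, we arrive at
\[
\big|\phi_{t+\tau}-\big(1-\tfrac12v_\Delta^2\theta^2\tau\big)\phi_t\big|\le K\tau\big(|\theta|^{2+\delta}+\theta^2(1+t)^{-\delta}\big).
\]
The factor $1-\frac12v_\Delta^2\theta^2\tau$ differs from $g_\tau$ by at most $K\tau\theta^4$, so it may be replaced by $g_\tau\in(0,1]$. Iterating from $\phi_0=g_0=1$ and using $(1+t)^{-\delta}\le(1+t)^{-\delta/2}$, we get
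\[
|\phi_t-g_t|\le K\big(|\theta|^{2+\delta}t+\theta^2t^{1-\delta/2}\big)\le K|\theta|^\delta(1+\theta^2t).\qed
\]

\appendix
\section{Proof of Theorem \ref{thm:sharp}}\label{app}

In both examples, the exact process is $X_t^{(u,z)}=(O_t^u,e^{-t}z)$, where
\[
\dd O_t=-O_t\dd t+\sqrt2\,\dd W_t,\qquad O^u_0=u .
\]
Assumption \ref{a1} holds with $\mu=\NN(0,1)\otimes\delta_0$. The first component of the scheme is $O^u_{t_k}$. The test functional is $f(u,z)=\sin u+g(z)$ with $g(0)=0$. Thus $\mu(f)=0$ and $\Gamma(t)=e^{-1}\sinh(e^{-t})>0$, so $v>0$. We always start from $u=0$. Then
\[
\xi_1:=T^{-1/2}\tau\sum_{i<k}\sin O^0_{t_i}
\]
is a symmetric random variable.

\subsection{Proof of (i)}
Put $\varepsilon:=|\Delta^\alpha|\le\frac12$, and let
\[
Y^{(u,z),\Delta}_{t_k}=\big(O^u_{t_k},\,\varepsilon+e^{-t_k}(z-\varepsilon)\big),\qquad x=x^h=(0,1),\qquad g(z)=1\wedge|z|^\gamma .
\]
Assumption \ref{a2} holds with $\kappa=0$, $\rho^\Delta(t)=e^{-t}$ and any $q$. The strong error is at most $K(\tau^{1/2}+\varepsilon)\le K\varepsilon$, so Assumption \ref{a3} holds. The second component along the scheme is $z_i=\varepsilon+e^{-t_i}(1-\varepsilon)\in[\varepsilon\vee e^{-t_i},1]$, and $\mu^\Delta(f)=\varepsilon^\gamma$. Therefore $\Xi_k^\Delta=\xi_1+d$ and $\widehat\Xi_k^\Delta=\xi_1+\hat d$, where, for $T\ge1$,
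\[
d=\frac\tau{\sqrt T}\sum_{i<k}z_i^\gamma\ge c\big(T^{-1/2}+\sqrt T\varepsilon^\gamma\big),\qquad\hat d=\frac\tau{\sqrt T}\sum_{i<k}(z_i^\gamma-\varepsilon^\gamma)\ge cT^{-1/2}.
\]
By symmetry, $\PP(\Xi_k^\Delta<d)\le\frac12$, whereas $\Phi(d/v)\ge\frac12+c(1\wedge d)$. The same argument applies to $\widehat\Xi_k^\Delta$, since $0<v_\Delta\le K$.\qed

\subsection{Proof of (ii)}
Let $h=0$, $\tau\le\frac12$ and $x=x^h=(0,0)$. Put
\[
q':=q\vee(p+a)>2,\qquad R:=\tau^{-1/(q'-2)},\qquad g(z):=z(1+z^2)^{(p-2)/4}.
\]
Then $f\in\mathcal C_{p,1}$ and $g(R)\asymp R^{p/2}$.

\emph{Step 1: The scheme.}
The second component $J_k$ evolves independently of $W$, using the same random inputs for all initial data. At each step, with probability $\tau R^{-a}$, it is refreshed. The new value is then $R$ or $-R$ with probability $\frac12R^{-q'}$ each, and $0$ otherwise. If there is no refreshment, the current value $z$ is replaced by
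\[
\Pi(z):=R\,\mathrm{sgn}(z)\,\mathbf 1_{\{\vartheta<2|z|/R-1\}},
\]
where $\vartheta$ is a fresh uniform variable on $(0,1)$. The map $\Pi$ takes values in $\{0,\pm R\}$, fixes these three points, and vanishes on $[-R/2,R/2]$. It is nondecreasing, and $\E\Pi$ is $2$-Lipschitz. Hence, for $k\ge1$,
\[
\E|J_k^z-J_k^{z'}|\le2|z-z'|\,\mathbf 1_{\{|z|\vee|z'|>R/2\}}\,e^{-t_kR^{-a}}.
\]
So Assumption \ref{a2}(ii) holds with
\[
\rho^\Delta(t)=2e^{-t}+2^{1+\kappa}R^{-\kappa}e^{-tR^{-a}},
\]
because $\kappa\gamma_2=a$. Moreover, $\E|J_k^0|^q\le R^{q-q'}\le1$ and $\E|J^0_k|^2\le R^{2-q'}=\tau$. Thus Assumptions \ref{a2}(i) and \ref{a3} hold, the latter with $\alpha_2=\frac12$. By symmetry, $B_\Delta=0$.

On the invariant set $\RR\times\{0,\pm R\}$, the contraction also holds in mean square, with $t/2$ in place of $t$ in $\rho^\Delta$. If $\kappa=0$, replacing $\Pi$ by the identity gives this on all of $\RR^2$, without changing the chain started at $x$.

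\emph{Step 2: An exponential tail.}
Choose $T\in\TT\cap[R^{p+2a},R^{p+2a}+1]$, and put
\[
\epsilon:=TR^{-a-q'}\asymp R^{p+a-q'}.
\]
Then $\epsilon\le2$. If $q\le p+a$, we have $\epsilon\asymp1$. If $q>p+a$, we have $\epsilon\asymp T^{-\delta/2}$ with $\delta<1$. Write $\widehat\Xi_k^\Delta=\xi_1+\xi_2$, where $\xi_2:=T^{-1/2}\tau\sum_{i<k}g(J_i^0)$ is independent of $\xi_1$. A union bound gives $\PP(\xi_2\ne0)\le\epsilon$.

Fix $y\ge1$, and let $\ell:=\lfloor y\sqrt T/(\tau g(R))\rfloor+1$. Then $\tau\ell\le KyR^a<T/2$ for small $\tau$. For $1\le i\le k/2$, consider the following event: step $i$ is a refreshment to $R$, the next $\ell$ steps contain no refreshment, and no other step up to $k$ is a refreshment to $\pm R$. These events are disjoint, and each of them implies $\xi_2>y$. Each has probability at least
\[
\tfrac12\tau R^{-a-q'}(1-\tau R^{-a})^\ell(1-\tau R^{-a-q'})^k\ge c\,\tau R^{-a-q'}e^{-Ky}.
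\]
Hence $\PP(\xi_2>y)\ge c\,\epsilon\,e^{-Ky}$. Since $\PP(\xi_1\ge0)\ge\frac12$, it follows that, for small $\tau$,
\begin{equation}\label{lower}
\PP(\widehat\Xi_k^\Delta>y)\ge\PP(\xi_2=0)\,\PP(\xi_1>y)+c\,\epsilon\,e^{-Ky},
\end{equation}
with $c$ and $K$ independent of $y$.

\emph{Step 3: Conclusion.}
If $q\le p+a$, then by \eqref{lower} every subsequential limit law gives mass at least $ce^{-Ky}$ to $[y,\infty)$, for all $y\ge1$. Such a law is not Gaussian.

Now let $q>p+a$. The asymptotic variance $w^2$ of the first component tends to $v^2$ as $\tau\to0$. The second component has covariances $g(R)^2R^{-q}(1-\tau R^{-a})^i$, so
\[
0\le v_\Delta^2-w^2\le2g(R)^2R^{a-q}\le K\epsilon .
\]
Write $\bar\Phi=1-\Phi$. Theorem \ref{thm:BE}, applied to the chain $\{O_{t_i}\}$, for which $\delta=1$, gives $\PP(\xi_1>y)\ge\bar\Phi(y/w)-KT^{-1/2}$. We also have
\[
\bar\Phi(y/v_\Delta)-(1-\epsilon)\bar\Phi(y/w)\le K\epsilon e^{-cy^2}.
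\]
Together with \eqref{lower}, these bounds give
\[
\PP(\widehat\Xi_k^\Delta>y)-\bar\Phi(y/v_\Delta)\ge\epsilon\big(ce^{-Ky}-Ke^{-cy^2}\big)-KT^{-1/2}.
\]
Fix $y$ so large that the bracket is positive. Since $\epsilon\asymp T^{-\delta/2}$ and $\delta<1$, the right-hand side is at least a positive multiple of $T^{-\delta/2}$ for small $\tau$.\qed

\begin{rem}\label{rem:jirak}
The scheme of Step 1 also makes sense for $q=q'=\frac32p+2a$ with $a>0$ and $q>2$. Theorem \ref{thm:BE} then gives the rate $T^{-1/2}$ uniformly in $\tau$. Group the steps and their random inputs into blocks of unit length. For $1\le r\le R^a$, resampling the inputs at lag $r$ changes the stationary block sum by at least $cR^{p/2}$ with probability at least $cR^{-a-q}$. The corresponding $L^3$ dependence coefficient $\theta_{r,3}$ is thus at least $cR^{-a}$. The sum $\sum_rr^{1/2}\sup_{l\ge r}\theta_{l,3}$, on which the constant in \cite[Theorem 2.2]{Jirak26} depends, is then at least $cR^{a/2}$, which is unbounded as $\tau\to0$.
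\end{rem}

\end{document}
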